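\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{On Gallai's problem about triangles in wheel-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(n)$ be the largest number of triangles in an $n$-vertex graph all of whose neighbourhoods induce forests. Gallai conjectured that $t(n)\sim n^2/8$. F\"uredi, Goemans and Kleitman [\emph{Combin.\ Probab.\ Comput.}, 3 (1994), 63--75] disproved this by constructing graphs with about $n^2/7.5$ triangles. They also obtained the upper bounds $n^2/7.02+O(n)$ for all graphs and $n^2/7.75+O(n)$ for regular graphs.

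We settle the regular case asymptotically: here Gallai's constant $1/8$ is the correct one. For arbitrary graphs, we show that $t(n)/n^2$ converges and that the limit is less than $1/7.12$.
\end{abstract}

\section{Introduction}

A \emph{wheel} consists of a cycle, of any length, and one further vertex adjacent to the whole cycle. Thus a graph is \emph{wheel-free} exactly when the neighbourhood of each vertex induces a forest. Write $T(G)$ for the number of triangles in a graph $G$, and let
$$
t(n):=\max\{T(G): G\text{ is a wheel-free graph on }n\text{ vertices}\}.
$$
The question of estimating $t(n)$ is due to Gallai (see~\cite{FGK}). It is an early example of what are now called generalised Tur\'an problems, whose systematic treatment was begun by Alon and Shikhelman~\cite{AS}. Counting triangles under a restriction on the neighbourhoods remains an active topic. For example, Mubayi and Mukherjee~\cite{MM} studied the case when one fixed bipartite graph is forbidden in every neighbourhood, and Goenka~\cite{Go} recently showed that forbidding only the $4$-cycle there allows superquadratically many triangles.

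When all cycles are forbidden, the order of magnitude is easily found. Since a forest has at most as many edges as vertices, every wheel-free graph $G$ satisfies
\begin{equation}\label{eq:trivial}
3\,T(G)\le \sum_{v\in V(G)} d_G(v).
\end{equation}
On the other hand, a balanced complete bipartite graph with a maximum matching added inside one part is wheel-free and has about $n^2/8$ triangles. Gallai conjectured that this example is asymptotically optimal.

In 1994, F\"uredi, Goemans and Kleitman~\cite{FGK} refuted the conjecture. They proved that
\begin{equation}\label{eq:FGK}
\Big(\frac{1}{7.5}-o(1)\Big)n^2\le t(n)\le \frac{n^2}{7.02}+O(n).
\end{equation}
They considered regular graphs separately and obtained the stronger upper bound $n^2/7.75+O(n)$ for them. This left open whether Gallai's prediction is correct in the regular case. We are not aware of any later improvement of these bounds.

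Our first result answers this question. More generally, it shows that a counterexample to Gallai's conjecture needs a linear gap between its maximum degree $\Delta(G)$ and its minimum degree $\delta(G)$.

\begin{theorem}\label{th:regular}
Every wheel-free graph $G$ on $n$ vertices satisfies
$$
T(G)\le \frac{n^2}{8}+\frac{(\Delta(G)-\delta(G))\,n}{2}+o(n^2).
$$
In particular, regular wheel-free graphs have at most $(\frac18+o(1))n^2$ triangles. Whenever $8$ divides $n$, there is a regular wheel-free graph on $n$ vertices with exactly $n^2/8$ triangles.
\end{theorem}

We also improve the upper bound in~\eqref{eq:FGK}, with no assumption on the degrees.

\begin{theorem}\label{th:general}
The limit $\lim_{n\to\infty}n^{-2}t(n)$ exists and is at most $\dfrac{2}{8+\sqrt{39}}<\dfrac1{7.12}$.
\end{theorem}

We do not determine this limit, so Gallai's problem for arbitrary graphs remains open.\medskip

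\noindent\textbf{Organisation of the paper.} Section~\ref{se:notation} contains the definitions, and Section~\ref{se:overview} outlines the arguments. The constructions, together with the existence of the limit, are in Section~\ref{se:lower}. Both upper bounds are proved in Section~\ref{se:upper}. In Section~\ref{se:remarks} we comment on the remaining gap.

\section{Notation}\label{se:notation}

We write $[n]:=\{1,\dots,n\}$, abbreviate a pair $\{x,y\}$ to $xy$, and identify a graph with its edge set when the vertex set is understood.

Let $L$ and $H$ be edge-disjoint graphs on a finite set $V$. Their edges are called \emph{light} and \emph{heavy}, respectively. Without a subscript, $N(v)$ and $d(v)$ always denote the neighbourhood and the degree of $v$ in $L$. For $C\subseteq V$, we put $N(C):=\bigcup_{v\in C}N(v)$. If $xy\in H$ and $xz,yz\in L$, then we call $(xy;z)$ a \emph{triangle} of $(V,L,H)$, with \emph{base} $xy$, \emph{apex} $z$ and \emph{legs} $xz$ and $yz$. We say that $\cS=(V,L,H)$ is a \emph{system} if the following hold.
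\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The graph $L$ contains no $3$-cycle.
\item\label{S2} For all $v,z\in V$, there is at most one vertex $x$ such that $(vx;z)$ is a triangle.
\item\label{S3} Every triangle has a leg that belongs to no other triangle.
\end{enumerate}
These properties survive the deletion of vertices and of edges of either kind. We let $T(\cS)$ be the number of triangles of $\cS$. For a vertex $v$, let $t_v$ be the number of triangles containing $v$, and let $a_v$ be the number of triangles with apex $v$. A heavy edge $xy$ is the base of exactly
$$
b(xy):=|N(x)\cap N(y)|
$$
triangles.

A \emph{diamond} is a pair of triangles of the form $\{(ux;v),(vy;u)\}$. The common leg $uv$ is its \emph{spine}, and $x,y$ are its \emph{tips}. A triangle that lies in no diamond is \emph{single}.

\section{Overview of the proofs}\label{se:overview}

The following lemma, proved in Section~\ref{se:common}, lets us work with systems instead of graphs.

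\begin{lemma}\label{lm:clean}
For every $\gamma>0$ there is $n_0$ such that every wheel-free graph $G$ on $n\ge n_0$ vertices admits a system $\cS=(V(G),L,H)$ with $L\cup H\subseteq G$,
$$
|L|\ge |G|-\gamma n^2\quad\text{and}\quad T(\cS)\ge T(G)-\gamma n^2.
$$
\end{lemma}

The heavy edges are those that lie in many triangles of $G$. Separating edges by multiplicity and then applying the theorem of Ruzsa and Szemer\'edi~\cite{RS} is a device used by F\"uredi~\cite{Fu} for diameter-critical graphs. Conversely, the systems produced by Lemma~\ref{lm:clean} can be blown up to large wheel-free graphs, and this gives the existence of the limit.

For the upper bounds, we group the triangles of a system into clusters along shared legs. Partitions of this kind are used by Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} for the Brown--Erd\H os--S\'os problem. In our setting every cluster is a single triangle or a diamond. Theorem~\ref{th:general} comes from two counting inequalities. The first compares the neighbourhoods of the three vertices of a triangle, and it is weakest when each vertex lies in only one base. The second exhibits many vertices adjacent to neither end of a spine, and it is strongest in that same situation.

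In the proof of Theorem~\ref{th:regular}, inequality~\eqref{eq:trivial} allows us to assume that all degrees exceed $3n/8$. The light graph is then described by the following result.

\begin{theorem}[H\"aggkvist~\cite{Ha}]\label{th:Ha}
Let $L$ be a triangle-free graph on $n$ vertices with $\delta(L)>3n/8$. Then its vertex set can be partitioned into possibly empty sets $V_j$, $j\in\mathbb Z_5$, so that every edge joins $V_j$ to $V_{j+1}$ for some $j$.
\end{theorem}

If all five parts are non-empty, then the components of the heavy graph turn out to be paths and cycles. Every triangle gives one unit of weight to the component of its base and one unit to the component of its apex. We need the average weight per vertex to be at most about $n/4$. Only paths with three vertices can exceed this, and we show that the other components make up for their excess.

\section{Lower Bounds}\label{se:lower}

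\subsection{The construction for Theorem~\ref{th:regular}}

\begin{proof}[Proof of the last assertion of Theorem~\ref{th:regular}]
Let $n=4k$ with $k$ even. Take vertices $x_i^0,x_i^1,y_i^0,y_i^1$ and edges $x_i^0x_i^1$, $y_i^0y_i^1$ for $i\in[k]$. Join $x_i^\alpha$ to $y_j^\beta$ unless both $\alpha\equiv j$ and $\beta\equiv i\pmod 2$. Every vertex has degree $1+3k/2$. For all $i,j\in[k]$, exactly three edges join $\{x_i^0,x_i^1\}$ to $\{y_j^0,y_j^1\}$, so these four vertices span two triangles. There are no other triangles, and the total is $2k^2=n^2/8$.

The neighbourhood of $x_i^\alpha$ consists of $x_i^{1-\alpha}$ and some of the vertices $y_j^\beta$. The only possible cycles in it are the triangles $x_i^{1-\alpha}y_j^0y_j^1$, and each of these would require all four edges between the two pairs. The same holds for the vertices $y_j^\beta$, so the graph is wheel-free.
\end{proof}

\subsection{Existence of the limit in Theorem~\ref{th:general}}

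\begin{lemma}\label{lm:blowup}
Let $\cS=(V,L,H)$ be a system in which $H$ is wheel-free. Then
$$\liminf_{n\to\infty}n^{-2}t(n)\ge T(\cS)/|V|^2.$$
\end{lemma}

\begin{proof}
Let $k:=\lfloor n/|V|\rfloor$, and define a graph on $V\times[k]$ as follows. Join $(x,i)$ to $(y,i)$ if $xy\in H$, and join $(x,i)$ to $(z,j)$ if $xz\in L$ and $i\ne j$. This graph has at least $k(k-1)T(\cS)$ triangles, so it suffices to check that it is wheel-free.

The neighbourhood of $(v,i)$ is the union of $A:=N_H(v)\times\{i\}$ and $B:=N(v)\times([k]\setminus\{i\})$. The set $A$ induces a forest. By~\ref{S1} and~\ref{S2}, the edges inside $B$ form a matching. By~\ref{S2}, each vertex of $B$ has at most one neighbour in $A$. By~\ref{S3}, at most one end of each matching edge has a neighbour in $A$. Hence every component of $B$ sends at most one edge to $A$, and $A\cup B$ induces a forest.
\end{proof}

Apply Lemma~\ref{lm:clean} to an extremal graph of large order $n'$, and then apply Lemma~\ref{lm:blowup} to the resulting system. We obtain $\liminf n^{-2}t(n)\ge t(n')/(n')^2-\gamma$ for every $\gamma>0$ and all $n'\ge n_0(\gamma)$. Therefore the limit exists.

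\section{Upper Bounds}\label{se:upper}

\subsection{Systems and their basic properties}\label{se:common}

We use the triangle removal lemma~\cite{RS} in the following form: a graph with $n$ vertices and $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.

\begin{proof}[Proof of Lemma~\ref{lm:clean}]
Assume that $\gamma<1$ and let $M:=\lceil 6/\gamma\rceil$. Let $\mu(e)$ be the number of triangles of $G$ that contain an edge $e$. By~\eqref{eq:trivial}, $\sum_e\mu(e)\le n^2$. Hence there is $K\in\{1,M,\dots,M^{M-1}\}$ for which the set $D_0:=\{e:K<\mu(e)\le MK\}$ satisfies $\sum_{e\in D_0}\mu(e)\le n^2/M$. Put
$$
H:=\{e:\mu(e)>MK\}\quad\text{and}\quad L_0:=\{e:\mu(e)\le K\}.
$$
Then $|H|\le n^2/(MK)$. If $n$ is large, the removal lemma gives a set $D_1\subseteq L_0$ of at most $n^2/(MK)$ edges such that $L_0\setminus D_1$ is triangle-free.

For each vertex $v$, choose a root in every component of the forest $F_v:=G[N_G(v)]$. Let $D_2$ consist of all edges $vz\in L_0$ such that, in $F_v$, the vertex $z$ is the parent of some $x\in N_H(v)$. We have $|D_2|\le 2|H|$. Let $L:=L_0\setminus(D_1\cup D_2)$. Clearly, \ref{S1} holds.

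Suppose that $(vx;z)$ and $(vx';z)$ are triangles with $x\ne x'$. Then $xzx'$ is a path in $F_v$, so $z$ is the parent of $x$ or of $x'$. Thus $vz\in D_2$, a contradiction. This proves~\ref{S2}.

Suppose that both legs of $(zz';v)$ belong to other triangles. By~\ref{S2}, these triangles have the form $(vx;z)$ and $(vx';z')$. As $F_v$ has no cycle, $x\ne x'$ and $xzz'x'$ is a path in $F_v$. By symmetry, assume that $z'$ is the parent of $z$. Then $z$ is the parent of $x$, and again $vz\in D_2$. This proves~\ref{S3}.

It remains to estimate the losses. We have $|G|-|L|\le |D_0|+|H|+|D_1|+|D_2|\le 5n^2/M$. A triangle of $G$ that is not a triangle of the system has an edge in $D_0$, an edge in $D_1\cup D_2$, or two edges in $H$. The first two possibilities account for at most $n^2/M+K\cdot 3n^2/(MK)$ triangles. The triangles with two heavy edges at $v$ correspond to the edges of $F_v$ inside $N_H(v)$, so the third accounts for at most $2|H|\le 2n^2/M$. The total is at most $6n^2/M\le\gamma n^2$.
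\end{proof}

Now consider any system. By~\ref{S2}, a light edge $uv$ lies in at most one triangle whose base contains $u$, and in at most one whose base contains $v$. Together with~\ref{S3}, this shows that the triangles are partitioned into single triangles and diamonds, and that different clusters of this partition have no leg in common. For a vertex $v$, let
\begin{itemize}
\item $c_v$ be the number of diamonds with $v$ on the spine,
\item $f_v$ be the number of diamonds with $v$ as a tip,
\item $m_v$ be the number of single triangles with $v$ in the base,
\item $p_v$ be the number of single triangles with apex $v$.
\end{itemize}
Counting the triangles and the legs at $v$ cluster by cluster, we get
\begin{equation}\label{eq:local}
a_v=c_v+p_v,\qquad t_v=2c_v+f_v+m_v+p_v,\qquad d(v)\ge 2c_v+f_v+m_v+2p_v.
\end{equation}
The last relation is an equality if every light edge at $v$ is a leg. In particular, $t_v\le d(v)$ and $a_v\le d(v)/2$. For a heavy edge $xy$, it follows that
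\begin{equation}\label{eq:pair}
t_x+t_y-b(xy)\le |N(x)\cup N(y)|.
\end{equation}

\begin{lemma}\label{lm:bip}
If $\cS$ is a system on $n$ vertices whose light graph is bipartite, then $T(\cS)\le n^2/8$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the parts. We prove by induction that $T(\cS)\le|X||Y|/2$. If there is a triangle, then its base $xy$ lies inside one part, say $X$. By~\eqref{eq:pair}, deleting $x$ and $y$ destroys at most $|Y|$ triangles. This is exactly the amount by which $|X||Y|/2$ decreases.
\end{proof}

\subsection{Upper bound of Theorem~\ref{th:general}}

\begin{proof}[Proof of the upper bound of Theorem~\ref{th:general}]
By Lemma~\ref{lm:clean}, it suffices to show that every system on $n$ vertices has at most $2n^2/(8+\sqrt{39})$ triangles. Delete all light edges that are not legs. Suppose that there are $T_1$ single triangles and $T_2$ diamonds, and put $T:=T_1+2T_2$. Then
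\begin{equation}\label{eq:sums}
\sum_v c_v=\sum_v f_v=2T_2,\qquad \sum_v m_v=2T_1,\qquad \sum_v p_v=T_1.
\end{equation}
For $xy\in H$, let $m(xy)$ be the number of single triangles with base $xy$. Let $c(x,y)$ be the number of diamonds that contain a triangle with base $xy$ and have $x$ on the spine. Thus
$$
b(xy)=c(x,y)+c(y,x)+m(xy),
$$
and summing $c(x,y)$, $c(y,x)$ and $m(xy)$ over $y\in N_H(x)$ gives $c_x$, $f_x$ and $m_x$, respectively.

For a triangle $(xy;z)$, the set $N(z)$ is disjoint from $N(x)\cup N(y)$ by~\ref{S1}. Hence $d(x)+d(y)+d(z)\le n+b(xy)$. Summing over all triangles gives our first inequality:
\begin{equation}\label{eq:first}
\sum_v t_v\,d(v)-\sum_{xy\in H}b(xy)^2\le nT.
\end{equation}
The second one comes from the diamonds.

\begin{claim}\label{cl:second}
We have
\begin{equation}\label{eq:second}
\sum_v\big(2c_v\,d(v)-f_v^2\big)+\sum_{xy\in H}\big(c(x,y)^2+4c(x,y)c(y,x)+c(y,x)^2\big)\le 2nT_2.
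\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:second}]
For $xu\in H$, let $W(x,u)$ be the set of vertices $w$ such that $\{(xu;z),(zw;x)\}$ is a diamond for some $z$. By~\ref{S2}, $w$ determines $z$, so $|W(x,u)|=c(x,u)$. Clearly, $W(x,u)\subseteq N(x)$. Moreover, $W(x,u)\cap N(u)=\emptyset$. Indeed, otherwise $(zw;u)$ would be a triangle, and both legs of $(xu;z)$ would lie in other triangles.

Take a diamond $D=\{(ux;v),(vy;u)\}$. Since $xv$ and $yu$ are light, \ref{S1} and the previous paragraph show that $W(x,u)$ and $W(y,v)$ avoid both $N(u)$ and $N(v)$. These two neighbourhoods are disjoint, so
\begin{equation}\label{eq:diamond}
d(u)+d(v)+c(x,u)+c(y,v)\le n+|W(x,u)\cap W(y,v)|.
\end{equation}
A vertex $w$ in the intersection is a tip of two diamonds
$$
\{(xu;z),(zw;x)\}\quad\text{and}\quad \{(yv;z'),(z'w;y)\}.
$$
Here $z\ne z'$, because $z\in N(u)$ and $z'\in N(v)$. The other tips of these two diamonds form the spine of $D$, so $w$ and the unordered pair of diamonds determine $D$. Therefore the intersections in~\eqref{eq:diamond}, taken over all $D$, have total size at most
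$$
\frac12\sum_w\Big(f_w^2-\sum_{z\in N_H(w)}c(z,w)^2\Big).
$$
The left-hand sides of~\eqref{eq:diamond} add up to $\sum_v c_v\,d(v)+2\sum_{xy\in H}c(x,y)c(y,x)$. The claim follows after multiplying by $2$.
\end{proof}

Add seven times~\eqref{eq:first} to~\eqref{eq:second}. The right-hand side becomes $n(7T_1+16T_2)$. On the left, a heavy edge $xy$ with $\alpha:=c(x,y)$, $\beta:=c(y,x)$ and $m:=m(xy)$ contributes the negative of
$$
7(\alpha+\beta+m)^2-\alpha^2-4\alpha\beta-\beta^2=\theta(\alpha,\beta,m)+\theta(\beta,\alpha,m),
$$
where
$$
\theta(\alpha,\beta,m):=6\alpha^2+5\alpha\beta+10\alpha m+4\beta m+\tfrac72m^2.
$$
The quadratic form $\theta$ has non-negative coefficients. Hence, for every vertex $x$,
$$
\sum_{y\in N_H(x)}\theta\big(c(x,y),c(y,x),m(xy)\big)\le\theta(c_x,f_x,m_x).
$$
We conclude that $\sum_v Q_v\le n(7T_1+16T_2)$, where
$$
Q_v:=(7t_v+2c_v)\,d(v)-f_v^2-\theta(c_v,f_v,m_v).
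$$
Substituting from~\eqref{eq:local} and omitting the index $v$, we find that
\begin{align*}
Q&=26c^2+6f^2+\tfrac72m^2+14p^2+25cf+20cm+10fm+46cp+21fp+21mp\\
&\ge\Big(\sqrt{26}\,c+\sqrt6\,f+\sqrt{7/2}\;m+\sqrt{14}\,p\Big)^2.
\end{align*}
Indeed, the mixed terms of the square, in the same order, have coefficients $\sqrt{624}$, $\sqrt{364}$, $\sqrt{84}$, $\sqrt{1456}$, $\sqrt{336}$ and $14$. Put $\Lambda:=\sqrt{26}+\sqrt6$. The Cauchy--Schwarz inequality and~\eqref{eq:sums} give
$$
\big(2\Lambda T_2+2\sqrt{14}\,T_1\big)^2\le n^2(7T_1+16T_2).
$$
Since $2\sqrt{14}\ge\frac{15}{16}\Lambda$, the left-hand side is at least
$$
\Lambda^2\big(2T_2+\tfrac{15}{16}T_1\big)^2\ge\Lambda^2(2T_2+T_1)\big(2T_2+\tfrac78T_1\big)=\frac{\Lambda^2}{8}\,T\,(7T_1+16T_2).
$$
Thus $T\le 8n^2/\Lambda^2=2n^2/(8+\sqrt{39})$.
\end{proof}

\subsection{Upper bound of Theorem~\ref{th:regular}}

The main step is the following statement about systems.

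\begin{lemma}\label{lm:dense}
Let $\cS=(V,L,H)$ be a system on $n$ vertices with $\delta(L)>3n/8$. Then
$$
T(\cS)\le \frac{n^2}8+\frac{(\Delta(L)-\delta(L))\,n}{2}.
$$
\end{lemma}

\begin{proof}
Take a partition given by Theorem~\ref{th:Ha}. If a part is empty, then $L$ is bipartite and Lemma~\ref{lm:bip} applies. So assume that all five parts are non-empty. We measure sizes in multiples of $\kappa:=n/8$ and write
$$
\delta(L)=(3+\eps)\kappa,\qquad \Delta(L)=(3+\eps+\eta)\kappa,\qquad |V_{j-1}|+|V_{j+1}|=(3+\eps_j)\kappa.
$$
Then $\eps_j\ge\eps>0$ for all $j\in\mathbb Z_5$, and $\sum_j\eps_j=1$. In particular, $\eps\le1/5$. Adding the equations for $j+2$ and $j+3$ shows that
\begin{equation}\label{eq:parts}
|V_j|=(2-w_j)\kappa,\quad\text{where}\quad w_j:=\eps_{j+2}+\eps_{j+3}\in[2\eps,1-3\eps]\quad\text{and}\quad \sum_j w_j=2.
\end{equation}

Delete all heavy edges that lie in no triangle. The ends of each remaining heavy edge have a common light neighbour. So either the edge lies inside a part, and we call it \emph{internal}, or it joins $V_{j-1}$ to $V_{j+1}$ for some $j$, and we say that it has \emph{type~$j$}. From now on, a \emph{component} is a component of $(V,H)$, and $|C|$ is the number of vertices of a component $C$.

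\begin{claim}\label{cl:structure}
Each component is an isolated vertex, one internal edge, or a path or cycle $x_1x_2\dots x_k$ such that, for some $j$, we have $x_i\in V_{j+2i}$ for all $i\in[k]$. The length of every cycle is a multiple of $5$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:structure}]
By symmetry, it suffices to show that no $x\in V_j$ has two heavy neighbours $y,y'\in V_j\cup V_{j+2}$. By~\ref{S2}, such vertices $x,y,y'$ would have no common light neighbour. Note that a vertex of $V_i$ is non-adjacent in $L$ to fewer than $\eps_i\kappa$ vertices of $V_{i-1}\cup V_{i+1}$.

If $y,y'\in V_j$, then we get $3+\eps_j<3\eps_j$, which is false. Otherwise, say $y\in V_{j+2}$. Then $|V_{j+1}|<(\eps_j+\eps_{j+2}+1)\kappa$. But $|V_{j+1}|=(1+\eps_j+\eps_{j+1}+\eps_{j+2})\kappa$ by~\eqref{eq:parts}, a contradiction.
\end{proof}

A component with three vertices will be called a \emph{cherry}. Define the \emph{weight} $\omega(C)$ of a component $C$ to be the number of triangles with base in $C$ plus the number of triangles with apex in $C$. Equivalently,
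\begin{equation}\label{eq:weight}
\omega(C)=\sum_{x\in C}t_x-\sum_{xy\in H[C]}b(xy).
\end{equation}
The weights add up to $2T(\cS)$. Define the \emph{slack} of $C$ by
$$
\sigma(C):=(2+\eta)|C|-\omega(C)/\kappa.
$$
The lemma is equivalent to the inequality $\sum_C\sigma(C)\ge0$.

Let $C=x_1\dots x_k$ be a path or cycle as in Claim~\ref{cl:structure}. Split $N(x_i)$ into $N_i^-\subseteq V_{j+2i-1}$ and $N_i^+\subseteq V_{j+2i+1}$. For $i<k$ we have $b(x_ix_{i+1})=|N_i^+\cap N_{i+1}^-|$. Thus~\eqref{eq:weight} and $t_x\le d(x)$ give
\begin{equation}\label{eq:path}
\omega(C)\le|N_1^-|+\sum_{i=1}^{k-1}|N_i^+\cup N_{i+1}^-|+|N_k^+|\le\sum_{i=0}^{k}|V_{j+2i+1}\cap N(C)|.
\end{equation}
This estimate does not use the degree assumption, so it remains valid after light edges are deleted.

Let $q_j\kappa$ be the number of internal edges in $V_j$.

\begin{claim}\label{cl:slack}
Let $C$ be a component.
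\begin{enumerate}[(a)]
\item\label{it:one} If $|C|=1$, then $\sigma(C)\ge2\eps$.
\item\label{it:int} If $C$ is an internal edge in $V_j$, then $\sigma(C)\ge1-\eps_j\ge4\eps$.
\item\label{it:cross} If $C$ is an edge of type $j$, then $\sigma(C)\ge\max\{0,\ 2w_j-q_{j+2}-q_{j+3}\}$.
\item\label{it:cherry} If $C$ is a cherry, then $\sigma(C)\ge-2\eps$.
\item\label{it:long} If $|C|\ge4$, then $\sigma(C)\ge2\eps(|C|-4)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:slack}]
In~\ref{it:one} we have $\omega(C)\le\Delta(L)/2$, so $\sigma(C)\ge(1-\eps)/2\ge2\eps$. In~\ref{it:int}, inequality~\eqref{eq:pair} gives $\omega(C)\le(3+\eps_j)\kappa$.

For~\ref{it:cross}, let $C=xy$ with $x\in V_{j-1}$ and $y\in V_{j+1}$, and put $b:=b(xy)\le|V_j|$. No other heavy edge meets $x$ or $y$. Hence $c_x+c_y\le b$, and~\eqref{eq:local} gives $d(x)\ge b+c_x+2p_x$ and $d(y)\ge b+c_y+2p_y$. Therefore
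$$
\omega(C)=b+c_x+c_y+p_x+p_y\le\frac{d(x)+d(y)}2+\frac b2\le(3+\eps+\eta)\kappa+(1-\eps)\kappa,
$$
so $\sigma(C)\ge0$. Next, a vertex $z\in V_j$ lies in at most three of the triangles counted by $\omega(C)$: namely $(xy;z)$, one with apex $x$, and one with apex $y$. By~\ref{S3}, at most two of these are present. A counted triangle that avoids $V_j$ has apex $x$ and base inside $V_{j-2}=V_{j+3}$, or apex $y$ and base inside $V_{j+2}$. Thus $\omega(C)\le2|V_j|+(q_{j+2}+q_{j+3})\kappa$, which is the second bound.

For a cherry $x_1x_2x_3$, we have $\omega(C)=t_{x_2}+a_{x_1}+a_{x_3}\le2\Delta(L)$, and~\ref{it:cherry} follows.

Finally, let $k:=|C|\ge4$. The first five terms in the last sum of~\eqref{eq:path} add up to at most $8\kappa$. Each of the other $k-4$ terms is at most $(2-2\eps)\kappa$. This proves~\ref{it:long}.
\end{proof}

Call a cherry \emph{bad} if its slack is negative, and let $-E\kappa$ be the total slack of the bad cherries. All other components have non-negative slack. It remains to show that their total slack is at least $E\kappa$, and we may assume that $E>0$.

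Fix a cherry $C$ whose middle vertex lies in $V_j$. For a component $C'\ne C$, let $\tau(C,C')$ be the number of triangles with the base in one of $C,C'$ and the apex in the other. Every triangle with base in $C$ has its apex in $V_{j-1}\cup V_{j+1}$, which is disjoint from $C$. So, setting $\tau(C,C):=0$, we have
\begin{equation}\label{eq:tau}
\omega(C)=\sum_{C'}\tau(C,C').
\end{equation}

\begin{claim}\label{cl:tau}
For every component $C'$, the following hold.
\begin{enumerate}[(i)]
\item\label{it:t1} $\tau(C,C')\le|C'\setminus V_j|$.
\item\label{it:t2} If $|C'|\ge3$, then $\tau(C,C')\le|C'|-1$.
\item\label{it:t3} If $C'$ is a cherry with middle vertex in $V_j$, then $\tau(C,C')=0$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tau}]
Assume that $j=0$ and $C'\ne C$. Delete all light edges except those between $C$ and $C'$. Both components then have weight $\tau(C,C')$. For $C$, the sum in~\eqref{eq:path} runs once over each part other than $V_0$, which gives~\ref{it:t1}. In~\ref{it:t3}, neither cherry meets $V_{-1}\cup V_1$, so there is no possible apex.

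We turn to~\ref{it:t2}. It follows from~\ref{it:t1} whenever $C'$ meets $V_0$, and in particular when $|C'|\ge5$. If $|C'|=4$, then the sum in~\eqref{eq:path} for $C'$ runs once over every part, so $\tau(C,C')\le|C|=3$. Up to symmetry, the only case left is
$$
C=x_{-2}x_0x_2\quad\text{and}\quad C'=x_{-1}x_1x_3,\qquad\text{with }x_i\in V_i.
$$
Here the possible triangles are $R_i:=(x_{i-1}x_{i+1};x_i)$ for $i\in\{-1,0,1,2\}$. If both $R_{-1}$ and $R_1$ were present, then so would be $R_0$, and it would violate~\ref{S3}. Likewise, $R_0$ and $R_2$ are not both present. Thus $\tau(C,C')\le2$.
\end{proof}

Let $k_j\kappa$ be the number of bad cherries with middle vertex in $V_j$, and put $k:=\sum_jk_j$. By Claim~\ref{cl:slack}\ref{it:cherry}, we have $E\le2\eps k$. We also need a bound on $E$ that does not involve $k$.

\begin{claim}\label{cl:excess}
$E\le\eps(2-5\eps)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:excess}]
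Suppose that $k_j>0$. Among the bad cherries with middle vertex in $V_j$, let $C$ have the smallest slack, say $-s$. Thus $0<s\le2\eps$. By~\eqref{eq:tau} and Claim~\ref{cl:tau}\ref{it:t1} and~\ref{it:t3},
$$
(6+s)\kappa\le\omega(C)\le n-|V_j|-2k_j\kappa=(6+w_j-2k_j)\kappa.
$$
So these cherries contribute at most $sk_j\le s(w_j-s)/2$ to $E$. This is at most $\eps(w_j-\eps)$, because
$$
\eps(w_j-\eps)-\frac{s(w_j-s)}2=(w_j-2\eps)\Big(\eps-\frac s2\Big)+\Big(\eps-\frac s2\Big)^2+\frac{s^2}4\ge0.
$$
The bound $\eps(w_j-\eps)$ also holds when $k_j=0$. Now sum over $j$ and use~\eqref{eq:parts}.
\end{proof}

\medskip\noindent\textbf{Case 1.} Some component with two vertices has slack less than $2\eps$.\medskip

By Claim~\ref{cl:slack}\ref{it:int} and~\ref{it:cross}, this component is an edge of some type $j$, and $q_{j+2}+q_{j+3}>2\rho$, where $\rho:=w_j-\eps\in[\eps,1-\eps]$. Both $\eps_{j+2}$ and $\eps_{j+3}$ are at most $\rho$. So every internal edge in $V_{j+2}\cup V_{j+3}$ has slack at least $1-\rho$. By Claim~\ref{cl:excess}, the total slack of these edges is at least
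$$
2\rho(1-\rho)\kappa\ge2\eps(1-\eps)\kappa\ge E\kappa.
$$

\medskip\noindent\textbf{Case 2.} Every component with two vertices has slack at least $2\eps$.\medskip

Choose $j$ with $k_j\ge k/5$, and let $C$ be a bad cherry with middle vertex in $V_j$. Put $g(C'):=4\tau(C,C')-3|C'|$. By~\eqref{eq:tau},
$$
\sum_{C'}g(C')=4\omega(C)-24\kappa>0.
$$
By Claim~\ref{cl:tau}, every cherry has $g\le-1$, and those with middle vertex in $V_j$ have $g=-9$. Hence the sum of $g$ over the components that are not cherries exceeds $(k+8k_j)\kappa\ge2k\kappa$.

For these components, Claim~\ref{cl:tau} gives $g(C')\le2$ if $|C'|\le2$, and $g(C')\le|C'|-4$ if $|C'|\ge4$. By Claim~\ref{cl:slack}\ref{it:one} and~\ref{it:long} and the assumption of this case, each of them satisfies $\sigma(C')\ge\eps g(C')$. Their total slack is therefore at least $2\eps k\kappa\ge E\kappa$.

In both cases $\sum_C\sigma(C)\ge0$, and the lemma is proved.
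\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{th:regular}]
Fix $\gamma\in(0,1)$, let $n$ be large, and write $\delta:=\delta(G)$ and $\Delta:=\Delta(G)$. If $\delta\le(\frac38+2\gamma)n$, then~\eqref{eq:trivial} gives
$$
T(G)\le\frac{\Delta n}3\le\frac{n^2}8+\frac{(\Delta-\delta)n}3+\gamma n^2.
$$
Otherwise, apply Lemma~\ref{lm:clean} with $\gamma^2/2$ in place of $\gamma$. At most $\gamma n$ vertices satisfy $d(v)<d_G(v)-\gamma n$. Delete them. Since $t_v\le n$, this destroys at most $\gamma n^2$ triangles. In the remaining system, all light degrees lie between $\delta-2\gamma n>3n/8$ and $\Delta$. Lemma~\ref{lm:dense} now yields
$$
T(G)\le\frac{n^2}8+\frac{(\Delta-\delta)n}2+3\gamma n^2.
$$
As $\gamma$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{se:remarks}

By~\eqref{eq:FGK} and Theorem~\ref{th:general}, the limit of $t(n)/n^2$ lies between $2/15$ and $2/(8+\sqrt{39})$. We know of no construction that beats the value $2/15$ of F\"uredi, Goemans and Kleitman.

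Their value is attained by the following system, which has $15$ vertices and $30$ triangles. Take sets $A,B,C,D$ of size three and further vertices $x,y,z$. Let $H$ consist of the path $yxz$ and perfect matchings between $A$ and $B$ and between $C$ and $D$. Let $L$ be the complete blow-up of the $5$-cycle with consecutive parts $\{x\}$, $B$, $C\cup\{y\}$, $A\cup\{z\}$, $D$, minus the edge $yz$. The light degrees are $5$, $6$ and $7$, so the minimum degree is only a third of the number of vertices and Theorem~\ref{th:Ha} does not apply. A proof that $2/15$ is optimal would have to control vertices of such low degree, which our arguments do not do.

\end{document}
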